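\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\ul{\underline}
\newcommand\ol{\overline}

\begin{document}\thispagestyle{empty}

\begin{center}{\Large\bf A short proof of the spreading-vanishing dichotomy\\[2mm]
for a predator-prey model with double free boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\noindent{\bf Abstract.}
We give a short, self-contained proof of the spreading-vanishing dichotomy of Wang and Zhao for a Lotka-Volterra predator-prey model with two free boundaries, and of their criteria for spreading and vanishing. The main step is to multiply the predator equation by ${\rm e}^{kx}$ and integrate. If the right front is bounded, this shows at once that the weighted mass of the predator is integrable in time. The dichotomy then follows from the ordinary comparison principle, with no uniform regularity estimate and no information on the speed of the fronts.
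\end{quote}

\section{Introduction}

Whether an introduced species takes over a new territory or dies out near its point of release is a basic question of invasion ecology. Du and Lin \cite{DL} modelled the edge of the territory by a Stefan condition for the diffusive logistic equation, and showed that exactly these two outcomes occur. Wang and Zhao \cite{WZ} extended this result to a predator $u$ invading a prey $v$ which lives on the whole line. Their problem is
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-u_{xx}=u(1-u+av), &t>0,\ \ g(t)<x<h(t),\\[1mm]
u=0, &t\ge0,\ \ x\notin(g(t),h(t)),\\[1mm]
v_t-Dv_{xx}=v(b-v-cu), &t>0,\ \ x\in\R,\\[1mm]
g'(t)=-\mu u_x(t,g(t)),\ \ h'(t)=-\mu u_x(t,h(t)),\ \ &t\ge0,\\[1mm]
-g(0)=h(0)=h_0,\ \ u(0,\cdot)=u_0,\ \ v(0,\cdot)=v_0,&
\end{array}\right.
\end{equation}
where $a,b,c,D,h_0,\mu>0$ and
\[
u_0\in C^2([-h_0,h_0]),\ \ u_0(\pm h_0)=0,\ \ u_0>0\ \text{in }(-h_0,h_0);\qquad v_0\in C_b(\R),\ \ v_0>0.
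\]
Here $C_b$ denotes the bounded continuous functions, and $u_0$ is extended by zero.

The purpose of this paper is to give a simpler proof of the main result of \cite{WZ}, which reads as follows. Problem \eqref{P} has a unique global solution, and its fronts are monotone, with limits $g_\infty$ and $h_\infty$. Put $\Lambda=\pi/\sqrt{1+ab}$. Then, as $t\to\infty$, either
\begin{quote}
(i) {\bf spreading}: $g_\infty=-\infty$ and $h_\infty=\infty$; in this case $(u,v)$ tends, uniformly on compact sets, to $\big(\frac{1+ab}{1+ac},\frac{b-c}{1+ac}\big)$ if $b>c$ and $ac<1$, and to $(1,0)$ if $b\le c$;
\end{quote}
or
\begin{quote}
(ii) {\bf vanishing}: $h_\infty-g_\infty\le\Lambda$, $u\to0$ uniformly, and $v\to b$ uniformly on compact sets.
\end{quote}
If $2h_0\ge\Lambda$, spreading occurs. If $2h_0<\Lambda$, there are $\mu^*\ge\mu_*>0$ such that spreading occurs for $\mu>\mu^*$, and vanishing occurs for $\mu\le\mu_*$ and for $\mu=\mu^*$.

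The system does not preserve order, and the main difficulty is to show that bounded fronts force $u\to0$. In \cite[Proposition A.1, Theorems 4.1 and 4.2]{WZ} this takes three steps. One proves a $C^{1+\alpha}$ estimate up to the free boundaries, uniform in time; one deduces $g',h'\to0$; and one contradicts this by means of lower solutions on expanding intervals. The last step was later made into a general lemma, see \cite[Proposition 3.1]{W} and \cite[Proposition 3.1]{WZh}, whose hypotheses are still a uniform $C^1$ bound and $h'\to0$. It can also be carried out by applying the Hopf lemma to a limit of time translates (cf.\ \cite{DL2}), which again needs uniform estimates up to the boundary. The rest of the proof in \cite{WZ} relies on comparison principles for free boundaries, on the scalar spreading theory of Kaneko and Yamada \cite{KY}, and on elliptic results of Du and Ma \cite{DM}.

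We use none of these. For a large constant $k$, integration by parts gives
\begin{equation}\label{idea}
\frac{d}{dt}\int_{g(t)}^{h(t)}\Big(u+\frac1\mu\Big){\rm e}^{kx}\,dx\ \ge\ \int_{g(t)}^{h(t)}u\,{\rm e}^{kx}\,dx ,
\end{equation}
because the term $k^2u$ produced by diffusion outweighs the reaction term, whatever its sign. If $h_\infty<\infty$, the integral on the left is bounded, so the right side is integrable over $(0,\infty)$. This one fact rules out one-sided spreading, proves extinction, and leads to the bound $\Lambda$.

The identity behind \eqref{idea} is the classical weak form of the Stefan problem \cite{Kam}; see \cite{DG} for the logistic case. Mass and first moment identities were used in \cite{DL,KY} to obtain spreading for large $\mu$, and testing a parabolic equation with an eigenfunction goes back to Kaplan \cite{Kap}. What we have not found in the literature is the use of a steep exponential weight to prove extinction. In the spreading case we use the limiting form of the iteration in \cite[Theorem 4.3]{WZ}, with explicit barriers.

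Section 2 contains the basic facts about solutions and the mass identity, and Section 3 contains two barriers for the logistic equation. The dichotomy is proved in Section 4 and the criteria in Section 5. Section 6 is a short discussion. So that nothing has to be quoted from \cite{WZ}, the appendices give brief proofs of existence, uniqueness and continuous dependence on $\mu$. The proof of the dichotomy does not use them.

\section{Existence, uniqueness and a mass identity}

Let $D_T=\{0<t\le T,\ g(t)<x<h(t)\}$. By a solution on $[0,T]$ we mean a classical one: $g,h\in C^1([0,T])$ with $g<h$, and
\[
u,v\in C_b([0,T]\times\R),\quad u\in C^{1,2}(D_T),\quad u_x\in C(\ol D_T),\quad v\in C^{1,2}((0,T]\times\R).
\]

\begin{theo}\label{th-exist}
Problem \eqref{P} has a unique solution, defined for all $t\ge0$. It satisfies $g'(t)<0<h'(t)$ for $t>0$.
\end{theo}

This is proved in the appendices. The following facts hold for any solution. By the maximum principle, $v>0$, and $u>0$ between the fronts. Hence $g'\le0\le h'$. Set
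\[
N=\max\{b,\|v_0\|_\infty\},\qquad M=\max\{N,\ 1+aN,\ \|u_0\|_\infty\},\qquad r=1-u+av .
\]
Comparison with constants gives the bounds
\begin{equation}\label{bounds}
0<v\le N,\qquad 0\le u\le M,\qquad 1-M\le r\le M,
\end{equation}
which do not depend on $\mu$.

\begin{lem}[Mass identity]\label{lm-mass}
For every $\varphi\in C^2(\R)$,
\begin{equation}\label{mass}
\frac{d}{dt}\int_{g(t)}^{h(t)}\Big(u+\frac1\mu\Big)\varphi\,dx=\int_{g(t)}^{h(t)}u\,(\varphi''+r\varphi)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Multiply $u_t=u_{xx}+ru$ by $\varphi$ and integrate by parts twice. Since $u=0$ at the fronts, the only boundary term is
\[
\big[u_x\varphi\big]_{g}^{h}=-\frac1\mu\big(h'\varphi(h)-g'\varphi(g)\big)=-\frac1\mu\frac{d}{dt}\int_g^h\varphi\,dx .
\]
No regularity of $u_{xx}$ at the fronts is needed: integrate first over $\ep<s<t$, $g(s)+\ep<x<h(s)-\ep$, and let $\ep\to0$.
\end{proof}

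\section{Comparison estimates}

In this section we compare a function $w$ with two explicit barriers on a fixed interval.

\begin{lem}\label{lm-bar}
Let $d,\beta,l>0$, and let $w\in C^{1,2}([T,\infty)\times[-l,l])$ satisfy $0<w\le M$.

{\rm(i)} If $w_t-dw_{xx}\ge w(\beta-w)$ and $\gamma:=\beta-d(\frac{\pi}{2l})^2>0$, then
\[
w(t,x)\ge\rho(t)\cos\frac{\pi x}{2l}\quad\text{for some function $\rho$ with }\lim_{t\to\infty}\rho(t)=\gamma .
\]

{\rm(ii)} If $w_t-dw_{xx}\le w(\beta-w)$, then
\[
w(t,x)\le\beta+M{\rm e}^{-\beta(t-T)}+M\,\frac{\cosh(x\sqrt{\beta/d})}{\cosh(l\sqrt{\beta/d})} .
\]
\end{lem}

\begin{proof}
In each case call the right side $z$. In (i), let $\rho'=\rho(\gamma-\rho)$ and $\rho(T)=\min w(T,\cdot)>0$. Then $z_t-dz_{xx}=z(\beta-\rho)\le z(\beta-z)$, and $z\le w$ on the parabolic boundary. In (ii), note that $w(\beta-w)\le\beta(\beta-w)$, while $z_t-dz_{xx}=\beta(\beta-z)$ and $z\ge M$ on the parabolic boundary. The comparison principle gives both claims.
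\end{proof}

For a bounded continuous function $w$ on $[0,\infty)\times\R$, define the numbers
\[
\ul w=\inf_{L>0}\,\liminf_{t\to\infty}\,\min_{|x|\le L}w(t,x),\qquad
\ol w=\sup_{L>0}\,\limsup_{t\to\infty}\,\max_{|x|\le L}w(t,x).
\]
If they are equal, $w$ tends to their common value uniformly on compact sets. We write $s^+=\max\{s,0\}$.

\begin{lem}\label{lm-lim}
Let $d>0$ and $q,w\in C_b([0,\infty)\times\R)$, with $0\le w\le M$. Suppose that for each $l>0$ there is $T$ such that $w$ is a positive classical solution of $w_t-dw_{xx}=w(q-w)$ on $[T,\infty)\times[-l,l]$. Then
\[
(\ul q)^+\le\ul w\le\ol w\le(\ol q)^+ .
\]
\end{lem}

\begin{proof}
The first inequality is trivial unless $\ul q>0$. In that case let $0<\beta<\ul q$. For each large $l$, Lemma \ref{lm-bar}(i) applies with some $T$. Keeping $|x|\le L$, let $t\to\infty$ and then $l\to\infty$. This gives $\ul w\ge\beta$. In the same way, Lemma \ref{lm-bar}(ii) gives $\ol w\le\beta$ for every $\beta>(\ol q)^+$.
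\end{proof}

\section{Long time behavior of $(u,v)$}

Let $(u,v,g,h)$ be any global solution of \eqref{P}. Either one of $g_\infty$, $h_\infty$ is finite, or both are infinite. The two theorems of this section treat these cases, and together they are the dichotomy.

\subsection{Vanishing case ($h_\infty<\infty$ or $g_\infty>-\infty$)}

\begin{theo}\label{th-van}
If $h_\infty<\infty$ or $g_\infty>-\infty$, then $h_\infty-g_\infty\le\Lambda$. Moreover, as $t\to\infty$, we have $\|u(t,\cdot)\|_\infty\to0$, and $v\to b$ uniformly on compact sets.
\end{theo}

\begin{proof}
After a reflection we may assume that $h_\infty<\infty$.

{\it Step 1: The weighted mass.} Take $\varphi={\rm e}^{kx}$ with $k=\sqrt M$. By \eqref{bounds}, $\varphi''+r\varphi\ge\varphi$. Integrating \eqref{mass} in time, we get
\begin{equation}\label{key}
\int_0^\infty\!\!\int_\R u\,{\rm e}^{kx}\,dx\,dt\le\Big(M+\frac1\mu\Big)\frac{{\rm e}^{kh_\infty}}{k}<\infty .
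\end{equation}

{\it Step 2: The length of the habitat.} We claim that
\begin{equation}\label{length}
h_\infty-g_\infty\le\frac{\pi}{\sqrt{1+a\ul v}} .
\end{equation}
Otherwise there are $\beta\in(0,1+a\ul v)$ and a compact interval $I\subset(g_\infty,h_\infty)$ of length greater than $\pi/\sqrt\beta$. For large $t$ we have $u>0$ and $u_t-u_{xx}\ge u(\beta-u)$ on $I$. Lemma \ref{lm-bar}(i), translated to $I$, gives $\liminf_{t\to\infty}\int_Iu\,dx>0$. This contradicts \eqref{key}.

{\it Step 3: Extinction.} Since $\ul v\ge0$, \eqref{length} shows that $g_\infty$ is finite. Hence, by \eqref{key}, $m(t)=\int_\R u(t,x)\,dx$ is integrable on $(0,\infty)$. Between the fronts $u_t-u_{xx}\le Mu$, and on them $u=0$. So for $t>s$ the function $u$ lies below the solution of $z_t-z_{xx}=Mz$ on $\R$ with $z(s,\cdot)=u(s,\cdot)$. The heat kernel formula for $z$ yields
\[
\|u(t,\cdot)\|_\infty\le\frac{{\rm e}^{M(t-s)}}{\sqrt{4\pi(t-s)}}\,m(s).
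\]
Averaging over $s\in[t-2,t-1]$, we find $\|u(t,\cdot)\|_\infty\le{\rm e}^{2M}\int_{t-2}^{t-1}m(s)\,ds\to0$. Now Lemma \ref{lm-lim} with $q=b-cu$ gives $\ul v=\ol v=b$, and \eqref{length} becomes $h_\infty-g_\infty\le\Lambda$.
\end{proof}

\subsection{Spreading case ($-g_\infty=h_\infty=\infty$)}

\begin{theo}\label{th-spr}
Let $-g_\infty=h_\infty=\infty$. Then $\ul u\ge1$ and, uniformly on compact sets,
\[
\lim_{t\to\infty}(u,v)=
\begin{cases}
\Big(\dfrac{1+ab}{1+ac},\ \dfrac{b-c}{1+ac}\Big)&\text{if $b>c$ and $ac<1$ (weak hunting)},\\[3mm]
(1,0)&\text{if $b\le c$ (strong hunting)}.
\end{cases}
\]
\end{theo}

\begin{proof}
Lemma \ref{lm-lim} now applies to both equations and gives
\[
1+a\ul v\le\ul u\le\ol u\le1+a\ol v,\qquad (b-c\ol u)^+\le\ul v\le\ol v\le(b-c\ul u)^+ .
\]
In particular $\ul u\ge1$. If $b\le c$, it follows that $\ol v=0$, and then $\ul u=\ol u=1$.

Let $b>c$ and $ac<1$. Since $\ol u-\ul u\le a(\ol v-\ul v)\le ac(\ol u-\ul u)$, we have $\ul u=\ol u=:U$ and $\ul v=\ol v=:V$, with $U=1+aV$ and $V=(b-cU)^+$. Here $V=0$ would force $b\le c$. So $V=b-cU$, and solving the two linear equations gives the result.
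\end{proof}

\section{The criteria governing spreading and vanishing}

A single inequality covers both a large initial habitat and a large $\mu$.

\begin{theo}\label{th-large}
Spreading occurs whenever
\begin{equation}\label{crit}
2h_0+\mu\int_{-h_0}^{h_0}\min\{u_0,1\}\,dx>\Lambda .
\end{equation}
In particular, it occurs for every $\mu$ if $2h_0\ge\Lambda$, and for all large $\mu$ in any case.
\end{theo}

\begin{proof}
For an integer $n\ge1$ and $s\ge0$, let $P(s)=\int_0^s[(1-y^n)^+]^2\,dy$. Then $P$ is $C^2$, concave and nondecreasing, $P(0)=0$, $P'(0)=1$, and $P'=0$ on $[1,\infty)$. Multiply the equation for $u$ by $P'(u)$ and integrate as in Lemma \ref{lm-mass}. Since $r\ge0$ where $u\le1$,
\[
\frac{d}{dt}\int_g^h\Big(P(u)+\frac1\mu\Big)dx=\int_g^h\big(P'(u)\,ru-P''(u)\,u_x^2\big)\,dx\ge0 .
\]
If vanishing occurs, we let $t\to\infty$ and obtain $2h_0+\mu\int P(u_0)\,dx\le h_\infty-g_\infty\le\Lambda$ from Theorem \ref{th-van}. As $n\to\infty$, $P(u_0)$ increases to $\min\{u_0,1\}$. So \eqref{crit} fails.
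\end{proof}

This contains the explicit condition of \cite[Lemma 5.1]{WZ}, namely $2h_0<\Lambda$ and
\[
2\mu\int_{-h_0}^{h_0}(x+h_0)u_0\,dx\ge\max\{1,\|u_0\|_\infty\}(\pi^2-4h_0^2).
\]
Indeed, that condition implies $\mu\int\min\{u_0,1\}\,dx\ge(\pi^2-4h_0^2)/(4h_0)>\pi-2h_0>\Lambda-2h_0$.

We turn to small $\mu$. The time factor in the next barrier is of the kind used in \cite[Lemma 5.2]{WZ}, but the mass identity allows us to keep the interval fixed.

\begin{lem}\label{lm-small}
If $2h_0<\Lambda$, there is $\mu_0>0$ such that vanishing occurs for all $\mu\le\mu_0$.
\end{lem}

\begin{proof}
Fix $l\in(h_0,\Lambda/2)$, so that $\delta:=(\frac\pi{2l})^2-1-ab>0$. From $v_t-Dv_{xx}\le b(b-v)$ we get $v\le b+N{\rm e}^{-bt}$, and hence $r\le1+ab+aN{\rm e}^{-bt}$. The function
\[
z=A\exp\Big\{-\delta t+\frac{aN}b\big(1-{\rm e}^{-bt}\big)\Big\}\cos\frac{\pi x}{2l},\qquad A=\frac{\|u_0\|_\infty}{\cos\frac{\pi h_0}{2l}},
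\]
solves $z_t-z_{xx}=(1+ab+aN{\rm e}^{-bt})z$. Therefore $u\le z\le A{\rm e}^{aN/b-\delta t}$ between the fronts, as long as these stay in $(-l,l)$. During that time, \eqref{mass} with $\varphi=1$ gives
\[
h(t)-g(t)-2h_0\le\mu K,\qquad K:=\int_{-h_0}^{h_0}u_0\,dx+\frac{2lMA{\rm e}^{aN/b}}{\delta}.
\]
If $\mu\le\mu_0:=(l-h_0)/(2K)$, each front moves by at most $(l-h_0)/2$. So the fronts never reach $\pm l$, and Theorem \ref{th-van} applies.
\end{proof}

\begin{theo}\label{th-thr}
If $2h_0<\Lambda$, there are $\mu^*\ge\mu_*>0$ such that spreading occurs for $\mu>\mu^*$, and vanishing occurs for $\mu\le\mu_*$ and for $\mu=\mu^*$.
\end{theo}

\begin{proof}
Let $\Sigma$ be the set of $\mu>0$ for which vanishing occurs. It contains $(0,\mu_0]$ by Lemma \ref{lm-small}, and it is bounded by Theorem \ref{th-large}. It suffices to show that $\Sigma$ is closed in $(0,\infty)$, for then we may take $\mu^*=\max\Sigma$ and $\mu_*=\sup\{\nu:(0,\nu]\subset\Sigma\}$.

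Let $\mu_n\in\Sigma$ and $\mu_n\to\mu>0$, and let $u_n$ and $u$ be the corresponding predator densities. Fix $T>0$ and put $S=(T,T+1)\times\R$. By Proposition \ref{pr-dep}, a subsequence of $u_n$ tends to $u$ a.e.\ in $S$. Along it, Fatou's lemma gives
\[
h(T)-g(T)\le|S\cap\{u>0\}|\le\liminf_{n\to\infty}|S\cap\{u_n>0\}|\le\Lambda .
\]
As $T$ is arbitrary, $\mu\in\Sigma$.
\end{proof}

\section{Discussion}

Inequality \eqref{idea} has a simple meaning. If individuals near the right front are counted with a much larger weight, diffusion adds more to the weighted population than deaths remove. The population density is bounded, so the surplus has to go into new territory. A front that gains only a finite distance can thus have only a finite time-integrated weighted population behind it.

Steps 1 and 3 in the proof of Theorem \ref{th-van} give extinction in a bounded habitat using only that $u$ and its growth rate $r$ are bounded. They therefore apply equally to competition, Holling or ratio-dependent interactions with these two properties. If the left and right fronts have different coefficients $\mu_l$ and $\mu_r$, then \eqref{mass} holds with $1/\mu$ replaced by $1/\mu_l$ for $x<0$ and by $1/\mu_r$ for $x>0$, and the proofs in Section 4 go through. For $b>c$ and $ac\ge1$ we obtain $\ul u\ge1$ in the spreading case but, like \cite{WZ}, we do not identify a limit.

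\appendix
\bigskip\bigskip\noindent{\bf\LARGE Appendix}

\section{Uniqueness and dependence on $\mu$}

We test the time-integrated equation with the difference of two solutions. This is Ole\u{\i}nik's device for degenerate diffusion equations, see \cite[Chapter 5]{V}. Write $\|\cdot\|_t$ for the norm of $L^2((0,t)\times\R)$.

\begin{prop}\label{pr-dep}
Let $(u_i,v_i,g_i,h_i)$, $i=1,2$, solve \eqref{P} on $[0,T]$ with $\mu=\mu_i$ and the same initial data. Then
\[
\|u_1-u_2\|_T+\|v_1-v_2\|_T\le C\,|\mu_1^{-1}-\mu_2^{-1}|,
\]
where $C$ depends only on $a,b,c,M,T$ and $h_2(T)-g_2(T)$. In particular, \eqref{P} has at most one solution.
\end{prop}

\begin{proof}
Put $w=u_1-u_2$, $z=v_1-v_2$ and $\sigma=\mu_1^{-1}-\mu_2^{-1}$. We have
\[
z_t-Dz_{xx}=(b-v_1-v_2-cu_1)z-cv_2w .
\]
So $|z|$ lies below the solution of $Z_t-DZ_{xx}=bZ+cM|w|$, $Z(0,\cdot)=0$, and Duhamel's formula gives $\|z\|_t\le C\|w\|_t$. Hence $F(t,\cdot)=\int_0^t(r_1u_1-r_2u_2)\,ds$ satisfies $\|F(t,\cdot)\|_{L^2(\R)}\le C\|w\|_t$.

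Let $\chi_i$ be the indicator function of $\{u_i>0\}$ for $i=0,1,2$, and let $W=\int_0^tw\,ds$. Integrate \eqref{mass} in time for both solutions, subtract, and integrate by parts once in $x$. At each time $t$,
\[
\int_\R\Big(w+\frac{\chi_1-\chi_2}{\mu_1}\Big)\varphi\,dx+\int_\R W_x\varphi'\,dx=\int_\R\big(F-\sigma(\chi_2-\chi_0)\big)\varphi\,dx .
\]
By density this holds for $\varphi\in H^1(\R)$. Take $\varphi=w(t,\cdot)$ and integrate in time. We have $(\chi_1-\chi_2)w\ge0$ and $\int_0^t\int_\R W_xw_x=\frac12\int_\R W_x^2(t,\cdot)\ge0$. The Cauchy-Schwarz inequality therefore gives $\|w\|_t\le\|F\|_t+C|\sigma|$, and so
\[
\|w\|_t^2\le C\int_0^t\|w\|_s^2\,ds+C\sigma^2 .
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Existence}

We apply Schauder's fixed point theorem to the boundary curves on an arbitrary interval $[0,T]$, as is classical for the Stefan problem (cf.\ \cite{CH}). The barrier below is a variant of the one in \cite{DL,WZ}.

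We need the following linear result \cite[Theorem IV.9.1 and Lemma II.3.3]{LSU}. Let $A_1(t)$ be positive and Lipschitz on $[0,T]$, let $A_2$ and $f$ be bounded, and let $w_0\in C^2([-1,1])$ vanish at $\pm1$. For $p>3$, the problem
\[
w_t-A_1w_{yy}-A_2w_y=f\ \ \text{in }(0,T)\times(-1,1),\qquad w(t,\pm1)=0,\qquad w(0,\cdot)=w_0
\]
has a unique solution in $W^{1,2}_p$. Its norm is bounded in terms of $p$, $T$, $\|w_0\|_{C^2}$ and the sup norms of $A_1$, $1/A_1$, $A_1'$, $A_2$ and $f$. Moreover, $W^{1,2}_p$ embeds in $C^{\frac{1+\alpha}2,1+\alpha}$ for $0<\alpha<1-3/p$.

\begin{proof}[Proof of Theorem \ref{th-exist}]
Let $k=\sqrt M$, $B=\max\{M,\frac\pi{2k}\|u_0'\|_\infty\}$ and $R=h_0+\mu kBT$. Let $\mathcal K$ be the closed convex set of all $(g,h,z)\in[C^1([0,T])]^2\times C([0,T]\times[-R,R])$ with
\[
-g(0)=h(0)=h_0,\qquad 0\le-g'\le\mu kB,\qquad 0\le h'\le\mu kB,\qquad 0\le z\le N .
\]
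Given $(g,h,z)\in\mathcal K$, we solve in turn the two scalar problems
\[
\begin{array}{lll}
u_t-u_{xx}=u(1-u+az)\ \text{ in }D_T,\quad&u=0\ \text{ for }x\notin(g(t),h(t)),\quad&u(0,\cdot)=u_0;\\[1mm]
v_t-Dv_{xx}=v(b-v-cu)\ \text{ in }(0,T]\times\R,\quad&v(0,\cdot)=v_0 .&
\end{array}
\]
The change of variable $y=(2x-g-h)/(h-g)$ brings the first operator to the form above, with $A_1=4/(h-g)^2$ and with bounds that are uniform on $\mathcal K$. The constants $0,M$ and $0,N$ are lower and upper solutions of the two problems. By monotone iteration each problem has a solution between them, and it is the only bounded solution by the maximum principle. In the variables $(t,y)$, $u$ is bounded in $W^{1,2}_p$ uniformly on $\mathcal K$. By Duhamel's formula, $v$ is the sum of a fixed continuous function and the heat potential of a uniformly bounded source. So the functions $v$ are equicontinuous on $[0,T]\times[-R,R]$.

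In the region $\max\{g(t),h(t)-\frac\pi{2k}\}<x<h(t)$, the function $\psi=B\sin\big(k(h(t)-x)\big)$ satisfies $\psi_t-\psi_{xx}\ge M\psi$, while $u_t-u_{xx}\le Mu$. By the choice of $B$, $u\le\psi$ on the parabolic boundary, and hence in the region. Thus $0\le-u_x(t,h(t))\le kB$, and by symmetry $0\le u_x(t,g(t))\le kB$. It follows that
\[
(g,h,z)\mapsto\Big(-h_0-\mu\int_0^tu_x(s,g(s))\,ds,\ \ h_0-\mu\int_0^tu_x(s,h(s))\,ds,\ \ v|_{[0,T]\times[-R,R]}\Big)
\]
maps $\mathcal K$ into a compact subset of $\mathcal K$. This map is continuous. Indeed, along a convergent sequence in $\mathcal K$ the transformed coefficients converge uniformly, the bounds above allow passage to the limit along subsequences, and uniqueness for the two scalar problems identifies the limit.

Schauder's theorem gives a fixed point. By interior regularity it is a classical solution of \eqref{P} on $[0,T]$. By Proposition \ref{pr-dep}, the solutions for different $T$ agree and define the unique global solution. Finally, the Hopf lemma in the variables $(t,y)$ gives $g'<0<h'$ for $t>0$.
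\end{proof}

\end{document}
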